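\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\tr{{\rm Tr}}
\def\dist{{\rm dist}}
\def\1{{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=8pt

\title[Thouless times of charge conserving Floquet circuits]
{Localized magnons and superpolynomial Thouless times for charge conserving Floquet circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random Floquet circuits with a conserved charge on a ring of $L$ spins. Their averaged spectral form factor $K(t)$ has been conjectured to reach the random matrix value $t$ at the diffusive Thouless time $t\sim L^2$. We disprove this for Haar distributed gates of any spin, range and depth. At every nontrivial filling, $K(t)/t$ exceeds $e^{\sqrt{L\log L}}$ at all times up to $e^{c\sqrt{L\log L}}$. Moreover, the growth rate of $K(t)$ in $L$ is at least of order $\log\log t/\log t$, in place of the predicted $t^{-1/2}$. The latter bound also holds without weak links, for instance for the Trotterized XXZ chain with uniformly random on-site phases. The proof bounds the interacting form factor from below by a product of one-particle return probabilities.
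\end{abstract}

\maketitle

\section{Introduction}

Over the past decade, random Floquet circuits have become a standard setting in which to study how random matrix statistics emerge from local interactions, see \cite{bkp1,bkp2,cdc1,cdc2,gc,klp} and the review \cite{ch}. A central question is how a conservation law delays this emergence. We refer to \cite{fcdc,ghst,ws}, and also to \cite{chha,mphc,rmp,rp,swvf}.

\subsection{The form factor of circuits with a conserved charge}
The accepted answer was proposed by Gharibyan, Hanada, Shenker and Tezuka \cite{ghst}, and was derived in a solvable limit by Friedman, Chan, De Luca and Chalker \cite{fcdc}. We summarize it, following \cite{fcdc}.

\subsubsection{Form factor and Thouless time}
Let $U$ be the Floquet operator of a random circuit on $L$ sites, and let $\tr_N$ be the trace over the sector of charge $N$. The spectral form factor is
\begin{equation}\label{eq-K}
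 K_{L,N}(t) \, := \, \E\,\big|\tr_N U^t\big|^2\,,\qquad t=1,2,\dots
\end{equation}
For a Haar distributed unitary matrix, it equals $t$ as long as $t$ does not exceed the dimension. The {\em Thouless time} is the time beyond which $K_{L,N}(t)$ follows this linear ramp.

\subsubsection{The limit of large local dimension}
In \cite{fcdc}, each site carries a spin $\frac12$ and a neutral color with $q$ values. As $q\to\infty$, the ratio $K_{L,N}(t)/t$ tends to the trace of the $t$-step transition matrix of a symmetric exclusion process. For large $t$, this trace is a sum over products of slow density modes. At fixed filling $N/L$, this leads to the laws
\begin{align}
 \lim_{L\to\infty}L^{-1}\log K_{L,N}(t) &\, \asymp \, t^{-1/2} && (t\to\infty)\,,\label{eq-conj1}\\
 \log\big(K_{L,N}(t)/t\big) &\, \longrightarrow \, \kappa(x)<\infty && (L\to\infty,\ t/L^2\to x>0)\,,\label{eq-conj2}
\end{align}
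where $\kappa(x)\to0$ as $x\to\infty$.

\subsubsection{The diffusive scaling conjecture}
It is conjectured in \cite{fcdc} that this behavior is generic for chaotic systems with a conserved charge, so that the Thouless time is of order $L^2$ also at finite local dimension. The conjecture is supported by simulations of spin $\frac12$ chains with $L\le18$ in \cite{fcdc}, by the random phase approximation of \cite{rmp,rp}, and by the hydrodynamic theory of Winer and Swingle \cite{ws}.

\subsection{On the problem at finite local dimension}
The natural test cases are circuits of Haar distributed charge conserving gates \cite{kvh,rpk1} without colors, repeated periodically in time. Jonay, Rodriguez-Nieva and Khemani \cite{jrk} found numerically that the smallest such qubit circuit thermalizes slowly. They also found that three-site gates, or a doubled period, give robust random matrix level spacings.

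At fixed local dimension, the ramp has been proven for dual-unitary circuits without a conserved charge by Bertini, Kos and Prosen \cite{bkp1,bkp2}. We know of no rigorous result which decides \eqref{eq-conj1} or \eqref{eq-conj2} for the charge conserving Haar circuits.

\subsection{Main results of this paper}
We prove the following.
\begin{enumerate}
\item For Haar circuits of any spin, range and depth, and at any nontrivial filling, the Thouless time is at least $e^{c\sqrt{L\log L}}$ (Theorem \ref{thm-haar}). Thus \eqref{eq-conj2} is false, and it remains false if $L^2$ is replaced by any power of $L$. This includes the two robustly thermalizing circuits just mentioned.
\item The growth rate in \eqref{eq-conj1} is at least $c\log\log t/\log t$ (Theorem \ref{thm-rate}). This holds for Haar circuits, and also for qubit circuits built from one fixed gate and random on-site phases, which have no weak links.
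\item For $N\le cL/\log t$, the form factor is at least $c^N$ times the dimension of the sector (Theorem \ref{thm-dilute}).
\end{enumerate}

The proof rests on positivity. Averaging over the phases turns $K_{L,N}(t)$ into a sum of nonnegative terms, of which we keep only a few. We collect most of the charge in a frozen, completely filled block, and divide the empty part of the ring into cells of length of order $\log t$. Each cell then has its own conserved charge, and the retained sum factorizes exactly (Section \ref{sec-prod}). A single magnon in a cell is Anderson localized, and contributes a factor of order $\log t$ (Sections \ref{sec-weak} and \ref{sec-fixed}). There are of order $L/\log t$ cells, whereas the two walls of the block cost only a power of $t$ for Haar gates.

Several ingredients have precedents. The expansion over random phases is used in \cite{klp,rp,ss}. Polarized regions are known to control R\'enyi entropies and dephasing \cite{mjkg,rpk2}, and the effect of rare gates on form factors is discussed in \cite{gc}. One-particle localization for random unitary band matrices is well established, see \cite{hjs,jm}. We prove the version that we need, which is a lower bound on the return probability at {\em every} time.

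Our results have three limitations. They concern the average \eqref{eq-K}, and the form factor is not self-averaging \cite{pr}; we make no claim about level spacings or transport in a typical sample. They use that the empty state is nondegenerate, so that the conjecture remains open for circuits with $q\ge2$ colors. Finally, we do not prove an upper bound on the Thouless time.

\section{Definition of the model}

\subsection{The circuits}
We fix integers $s\ge1$ (twice the spin), $k\ge2$ (the range) and $D\ge2$ (the depth). Let $L$ be a multiple of $k$. Each site $x\in\Z_L$ carries the space $\C^{s+1}$, with basis $|0\rangle,\dots,|s\rangle$ and charge $Q_x|a\rangle=a|a\rangle$. We call $|0\rangle$ empty and $|s\rangle$ full. A {\em gate} is a unitary on $k$ consecutive sites which commutes with their total charge.

For $j\in\Z_D=\{0,\dots,D-1\}$, let $a_j\in\{0,\dots,k-1\}$ be the remainder of $j$ modulo $k$. The layer $G_j$ is the tensor product over $m$ of gates $g_{m,j}$ acting on the sites $km+a_j,\dots,km+a_j+k-1$. The Floquet operator is
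\begin{equation}
 U \, := \, G_{D-1}\Phi_{D-1}\cdots G_0\Phi_0\,,\qquad
 \Phi_j:=\exp\Big(i\sum_x\theta_{x,j}Q_x\Big)\,.
\end{equation}
The gates have a common law $\nu$, the phases $\theta_{x,j}$ are uniform on $[0,2\pi)$, and all of these variables are independent. In the {\em Haar circuit}, $\nu$ is the Haar measure on the group of gates. In that case the factors $\Phi_j$ can be absorbed into the gates.

Besides \eqref{eq-K}, we consider $K_L(t):=\E|\tr\,U^t|^2$. Averaging over a common shift of the phases shows that $K_L(t)=\sum_NK_{L,N}(t)$. We also define the {\em wall weight}
\begin{equation}
 w(t) \, := \, \min_\sigma\,\E\,|\langle\sigma|g|\sigma\rangle|^{2t}\,,
\end{equation}
where $\sigma$ runs over the configurations $(0,\dots,0,s,\dots,s)$ and $(s,\dots,s,0,\dots,0)$ of $k$ sites. An entry of a Haar unitary of size $d$ has absolute $2t$-th moment $\binom{t+d-1}{d-1}^{-1}\ge(t+1)^{-d}$. Hence
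\begin{equation}\label{eq-wall}
 w(t) \, \ge \, (t+1)^{-(s+1)^k}\qquad\text{for the Haar circuit.}
\end{equation}

\subsection{The one-particle network}
A gate multiplies the empty state by a phase. We denote by $u\in U(k)$ its restriction to charge one, divided by this phase.

We extend the gates and phases to all $x\in\Z$, and regard the gates as the vertices of a directed graph. The edge $(x,j)\in\Z\times\Z_D$ leaves the gate of layer $j-1$ containing $x$, and enters the gate of layer $j$ containing $x$. With $u$ the matrix of the latter gate, we set
\begin{equation}
 \cS\,\delta_{(x,j)} \, := \, e^{i\theta_{x,j}}\sum_y u_{yx}\,\delta_{(y,j+1)}\,.
\end{equation}
This is a unitary operator on $\ell^2(\Z\times\Z_D)$. For an interval $I\subseteq\Z$, let $M_I$ be its compression to $\ell^2(I\times\Z_D)$. The return probability with absorption outside $I$ is
\begin{equation}
 p_I(x,t) \, := \, \E\,\big|\langle\delta_{(x,0)},M_I^{Dt}\delta_{(x,0)}\rangle\big|^2\,.
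\end{equation}

We will assume one of the following two conditions:
\begin{itemize}
\item[(W)] {\em Weak links.} The support of $\nu$ contains the identity.
\item[(F)] {\em Fixed gate.} We have $k=D=2$, the gate is deterministic, and $r:=|u_{11}|$ satisfies $0<r<1$.
\end{itemize}
The Haar circuit satisfies (W). The XXZ gate $\exp(-iJ(X\otimes X+Y\otimes Y+\Delta Z\otimes Z))$ satisfies (F) for every $\Delta$, provided that $\sin4J\ne0$. Unless stated otherwise, positive constants $c,C$ depend only on $s,k,D,\nu$.

\section{Statement of the main theorems}

Our first theorem concerns dilute sectors. Since the sector of charge $N\le L$ has dimension at most $(2eL/N)^N$, it says that the form factor is at least $c^N$ times its value for uncorrelated levels.

\begin{theorem}\label{thm-dilute}
Assume {\rm (W)} or {\rm (F)}. There exists $c>0$ such that
\begin{equation}
 K_{L,N}(t) \, \ge \, (cL/N)^N
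\end{equation}
for all $t\ge1$ and $1\le N\le cL/\log(16t)$.
\end{theorem}

To treat positive filling, we introduce the decreasing function
\[
 h(t) \, := \, \frac{\log\log(16t)}{\log(16t)}\,,\qquad t\ge1\,.
\]

\begin{theorem}\label{thm-rate}
Assume {\rm (W)} or {\rm (F)}. There exist $c,C>0$ such that for all $t\ge1$,
\begin{align}
 K_{L,N}(t) &\, \ge \, w(t)^{2D}\,e^{cNh(t)} && \text{if } C\log(16t)\le N\le sL/2\,,\label{eq-rate}\\
 K_L(t) &\, \ge \, e^{cLh(t)} && \text{if } C\log(16t)\le L\,.\label{eq-full}
\end{align}
\end{theorem}

We have $w(t)>0$ under (W), and also under (F) if $s=1$. In these cases, \eqref{eq-rate} gives $\liminf L^{-1}\log K_{L,N}(t)\ge c\varrho\,h(t)$ as $N/L\to\varrho\in(0,s/2]$ with $N\le sL/2$. This contradicts \eqref{eq-conj1}. For Haar gates, the wall weight remains negligible up to very long times.

\begin{theorem}\label{thm-haar}
Consider the Haar circuit with arbitrary $s,k,D$, and let $0<\varrho\le s/2$. There exist $\epsilon>0$ and $L_0$, depending on $s,k,D,\varrho$, such that for $L\ge L_0$ and $\varrho L\le N\le(s-\varrho)L$,
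\begin{equation}\label{eq-haar}
 K_{L,N}(t) \, \ge \, t\,e^{\sqrt{L\log L}}\qquad\text{for all }\ 1\le t\le e^{\epsilon\sqrt{L\log L}}\,.
\end{equation}
Under {\rm (W)} or {\rm (F)}, the same bound holds for $K_L(t)$, with $\epsilon,L_0$ depending on $s,k,D,\nu$.
\end{theorem}

\begin{remark}
The lengths at which $e^{cNh(t)}$ overcomes the factor $w(t)^{2D}$ may be large. There is therefore no conflict with diffusive scaling in simulations of short chains.
\end{remark}

\section{A product lower bound for the form factor}\label{sec-prod}

In this section, we reduce the interacting problem to one particle. No assumption on $\nu$ is needed.

\begin{theorem}\label{thm-prod}
Let $\ell,n\ge1$ and $m\ge0$ satisfy $m+1+n(\ell+1)\le L/k$, and let $I=\{0,\dots,k\ell-1\}$. Then, for all $t\ge1$,
\begin{equation}\label{eq-prod}
 K_{L,\,skm+n}(t) \, \ge \, w(t)^{2D}\Big(\sum_{x\in I}p_I(x,t)\Big)^n\,.
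\end{equation}
\end{theorem}

\begin{proof}
Let $N=skm+n$. We expand $\tr_NU^t$ as a sum over closed paths $\sigma^0,\dots,\sigma^{Dt}=\sigma^0$ of basis configurations with charge $N$. A path depends on the phases through the factor $e^{i\theta\cdot\omega}$, where
\[
 \omega_{x,j} \, := \, \sum_{a=0}^{t-1}\sigma_x^{aD+j}\,.
\]
Thus $\tr_NU^t=\sum_\omega A(\omega)e^{i\theta\cdot\omega}$, with coefficients that depend only on the gates. By Parseval's identity,
\begin{equation}\label{eq-pars}
 K_{L,N}(t) \, = \, \sum_\omega\E|A(\omega)|^2 \, \ge \, \E|F|^2
\end{equation}
for the sum $F$ over any fixed set of frequencies $\omega$.

\noindent\underline{\em Choice of the frequencies.}
Starting at site $0$, we place around the ring a block of $km$ sites and a separator of $k$ sites. These are followed by $n$ cells $I_1,\dots,I_n$ of $k\ell$ sites, each with a separator of $k$ sites after it. We retain those $\omega$ for which
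\begin{itemize}
\item $\omega_{x,j}=st$ for all $j$, if $x$ lies in the block;
\item $\omega_{x,j}=0$ for all $j$, if $x$ lies neither in the block nor in a cell;
\item $\sum_{x\in I_i}\omega_{x,0}=t$ for $i=1,\dots,n$.
\end{itemize}
Since $0\le\sigma_x\le s$, the first two conditions say that the block is full, and that the other sites outside the cells are empty, at every step of the path. A gate which meets a cell meets only empty sites outside that cell. Therefore the charge of each cell is constant along any path of nonzero amplitude. By the third condition, it equals one.

\noindent\underline{\em Factorization.}
A gate whose sites are all empty or all full contributes a phase, because these sectors are one-dimensional. A gate which meets a cell contributes its vacuum phase at each of its $t$ applications, times an entry of $u$ whenever it contains the particle. The remaining gates straddle one of the two ends of the block. There are at most $2D$ of them, they meet no cell, and each contributes $\langle\sigma|g|\sigma\rangle^t$ with $\sigma$ as in the definition of $w(t)$. Summing over the path of the particle in each cell, we obtain
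\[
 |F| \, = \, \prod_{g\ {\rm straddling}}|\langle\sigma|g|\sigma\rangle|^t\ \prod_{i=1}^n|Z_{I_i}|\,,\qquad
 Z_I:=\sum_{x\in I}\langle\delta_{(x,0)},M_I^{Dt}\delta_{(x,0)}\rangle\,.
\]
The factors depend on disjoint sets of gates and phases, and the cells are translates of $I$ by multiples of $k$. Hence \eqref{eq-pars} yields
\begin{equation}\label{eq-fact}
 K_{L,N}(t) \, \ge \, w(t)^{2D}\big(\E|Z_I|^2\big)^n\,.
\end{equation}

\noindent\underline{\em From the trace to return probabilities.}
The restriction of $M_I^D$ to layer $0$ has the form $B\,{\rm diag}(e^{i\theta_{x,0}})$, where $B$ does not depend on the $\theta_{x,0}$. By cyclicity of the trace,
\[
 \partial_{\theta_{x,0}}Z_I \, = \, it\,\langle\delta_{(x,0)},M_I^{Dt}\delta_{(x,0)}\rangle\,.
\]
Every frequency $\omega$ of $Z_I$ has nonnegative entries with $\sum_x\omega_{x,0}=t$, so that $\sum_x\omega_{x,0}^2\le t^2$. Parseval's identity now gives
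\[
 t^2\sum_{x\in I}p_I(x,t) \, = \, \sum_{x\in I}\E|\partial_{\theta_{x,0}}Z_I|^2 \, \le \, t^2\,\E|Z_I|^2\,.
\]
Together with \eqref{eq-fact}, this proves \eqref{eq-prod}.
\end{proof}

\section{Return probabilities for circuits with weak links}\label{sec-weak}

\begin{theorem}\label{thm-weak}
Assume {\rm (W)}. There exist $p_0,C_0>0$ such that for all $t\ge1$,
\begin{equation}\label{eq-return}
 p_I(x,t) \, \ge \, p_0\qquad\text{whenever }\ \dist(x,\Z\setminus I)\ge C_0\log(16t)\,.
\end{equation}
\end{theorem}

We use fractional moments \cite{am,hjs} and a finite volume criterion in the spirit of \cite{asfh}. The initial estimate comes from nearly decoupling gates, which play the role of the high barriers in \cite{sisp}. We fix $d:=3kD$ and $\alpha:=1/(2d)$.

\subsection{An a priori bound}

\begin{lemma}\label{lm-apriori}
Let $\cE$ be a finite set, $B$ a contraction on $\ell^2(\cE)$, and $\Theta={\rm diag}(e^{i\theta_e})$ with independent uniform phases. Then $1-B\Theta$ is almost surely invertible. If $Y\subseteq\cE$ and $|Y|\le d$, then almost surely
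\[
 \E_Y\,\|\1_Y(1-B\Theta)^{-1}\1_Y\|^\alpha \, \le \, C_*\,.
\]
Here $\E_Y$ averages over the phases in $Y$, and $C_*\ge1$ depends only on $d$.
\end{lemma}

\begin{proof}
The determinant of $1-B\Theta$ is a polynomial in the $e^{i\theta_e}$ with constant term $1$. This gives the first claim, also for any compression of $B$.

Let $Y'=\cE\setminus Y$. For $v\in\ell^2(Y)$, put $v'=(1-B_{Y'Y'}\Theta_{Y'})^{-1}B_{Y'Y}v$. Then $B(v,\Theta_{Y'}v')=(\widetilde Bv,v')$ defines an operator $\widetilde B$ on $\ell^2(Y)$ which does not depend on the phases in $Y$. Comparing norms shows that it is a contraction. By the Schur complement formula,
\[
 \1_Y(1-B\Theta)^{-1}\1_Y \, = \, (1-\widetilde B\Theta_Y)^{-1}\,.
\]
We may replace $\Theta_Y$ by $e^{i\phi}\Theta_Y$ with an independent uniform $\phi$. Let $\lambda_1,\dots,\lambda_{|Y|}$ be the eigenvalues of $\widetilde B\Theta_Y$. Since the singular values of $1-e^{i\phi}\widetilde B\Theta_Y$ are at most $2$,
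\[
 \|(1-e^{i\phi}\widetilde B\Theta_Y)^{-1}\| \, \le \, 2^d\prod_a|1-e^{i\phi}\lambda_a|^{-1}\,.
\]
The claim follows from H\"older's inequality, because $\int_0^{2\pi}|1-e^{i\phi}\lambda|^{-1/2}d\phi$ is bounded uniformly in $|\lambda|\le1$.
\end{proof}

\subsection{Decay of the transmission}
We call the set of gates $\{g_{m,j}\}_{j\in\Z_D}$ {\em column} $m$. For $km\le x<k(m+1)$, the edges $(x,j)$, $j\in\Z_D$, form a loop which visits only columns $m-1$ and $m$. Let $E_m^+$ be the set of edges from column $m-1$ to column $m$, and $E_m^-$ the set of edges in the opposite direction. Both consist of edges of these loops, and $|E_m^+|=|E_m^-|$. We write $\Theta_m^\pm$ for the diagonal matrices of their phases.

Suppose that $\psi=\cS\psi$ on all edges leaving the gates of columns $m,\dots,n$, and let $v_a^\pm:=\psi|_{E_a^\pm}$. By Lemma \ref{lm-apriori}, one can almost surely solve for $\psi$ on the edges with both ends in these columns. This gives
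\begin{equation}\label{eq-scat}
 \begin{pmatrix}v_{n+1}^+\\ v_m^-\end{pmatrix}
 \, = \,
 \begin{pmatrix}\tau_{m,n}&\rho'_{m,n}\\ \rho_{m,n}&\tau'_{m,n}\end{pmatrix}
 \begin{pmatrix}\Theta_m^+v_m^+\\ \Theta_{n+1}^-v_{n+1}^-\end{pmatrix}.
\end{equation}
The matrix is unitary, since each gate preserves the norm. It depends only on the gates of these columns and on the phases of the edges with both ends in them.

\begin{lemma}\label{lm-trans}
Assume {\rm (W)}. Then $\E\|\tau_{1,n}\|^\alpha+\E\|\tau'_{1,n}\|^\alpha\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
For $m<a\le n$, eliminating $v_a^\pm$ gives
\[
 \tau_{m,n} \, = \, \tau_{a,n}\Theta_a^+\big(1-\rho'_{m,a-1}\Theta_a^-\rho_{a,n}\Theta_a^+\big)^{-1}\tau_{m,a-1}\,.
\]
By Lemma \ref{lm-apriori},
\begin{equation}\label{eq-sub}
 \E_{E_a^+}\|\tau_{m,n}\|^\alpha \, \le \, C_*\|\tau_{m,a-1}\|^\alpha\|\tau_{a,n}\|^\alpha\,.
\end{equation}
Hence $b_n:=C_*\E\|\tau_{1,n}\|^\alpha$ satisfies $b_{n+n'}\le b_nb_{n'}$ and $b_n\le C_*$. It suffices to show that $b_n\to0$.

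If all gates of column $a$ are the identity, then $\tau_{a,a}=0$, because the edges of $E_a^+$ and $E_{a+1}^+$ belong to different sites. For almost every choice of the phases, $\tau_{a,a}$ is continuous near this point. Thus (W) implies $\P(\|\tau_{a,a}\|\le\eta)>0$ for every $\eta>0$.

The matrices $\tau_{a,a}$ are independent and identically distributed, and they do not involve the phases of edges between columns. We condition on the first $a\in\{2,\dots,n-1\}$ with $\|\tau_{a,a}\|\le\eta$, and apply \eqref{eq-sub} at $E_{a+1}^+$ and then at $E_a^+$. This yields
\[
 \E\|\tau_{1,n}\|^\alpha \, \le \, C_*^2\eta^\alpha+\P(\|\tau_{1,1}\|>\eta)^{n-2}\,.
\]
We let $n\to\infty$ and then $\eta\to0$. The proof for $\tau'$ is the same, with left and right exchanged.
\end{proof}

\subsection{Construction of a localized state}

\begin{proof}[Proof of Theorem \ref{thm-weak}]
By translation, we may assume that $0\le x<k$. Let $e_0=(x,0)$ and $\Gamma=\{x\}\times\Z_D$.

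For $R\ge3$, we keep the columns $-R,\dots,R$ and close the network by two mirrors. That is, we replace column $R+1$ by one vertex which maps $E_{R+1}^+$ bijectively onto $E_{R+1}^-$, and column $-R-1$ by one which maps $E_{-R}^-$ onto $E_{-R}^+$. Every edge keeps its phase. Let $Y_n$ be the set of edges leaving the vertices of column $n$, and $\cE=\bigcup_{|n|\le R+1}Y_n$. We obtain a unitary $\cS_R$ on $\ell^2(\cE)$, and $\cS_R\delta_e=\cS\delta_e$ unless $e$ belongs to
\[
 \partial \, := \, E_{R+1}^+\cup E_{-R}^- \, \subset \, Y_R\cup Y_{-R}\,.
\]
All constants below are independent of $R$.

\noindent\underline{\em Decay of the Green function.}
Let $\Gamma^c=\cE\setminus\Gamma$ and $Y=(Y_{-1}\cup Y_0\cup Y_1)\setminus\Gamma$. On $\ell^2(\Gamma^c)$, let $G=(1-\1_{\Gamma^c}\cS_R\1_{\Gamma^c})^{-1}$. We write $\E'$ for the expectation conditioned on the gates of columns $-1,0,1$, and claim that
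\begin{equation}\label{eq-green}
 \E'\|\1_{Y_n}G\1_Y\|^\alpha \, \le \, Ce^{-c|n|}\,.
\end{equation}
For $|n|\le1$, this is Lemma \ref{lm-apriori}.

Let $n\ge3$, and let $\psi=Gf$ with $f$ supported in $Y$. Then $\psi=\cS_R\psi$ on $Y_a$ for all $a\ge2$. Let $\cS^{(n)}$ be the compression of $\cS_R$ to $\bigcup_{a\ge n}Y_a$. The only other edges which enter the columns $a\ge n$ are those of $E_n^+$, and $\cS_R$ maps them into $Y_n$. Therefore
\[
 \|\1_{Y_n}\psi\| \, \le \, \gamma_n\|v_n^+\|\,,\qquad
 \gamma_n:=\|\1_{Y_n}(1-\cS^{(n)})^{-1}\1_{Y_n}\|\,.
\]
Moreover, $v_n^-=\rho_n\Theta_n^+v_n^+$, where $\rho_n$ is the unitary scattering matrix of the columns $n,\dots,R+1$. We insert this into \eqref{eq-scat} for the columns $2,\dots,n-1$. Since $E_2^+\subset Y$, we find
\[
 \|\1_{Y_n}G\1_Y\| \, \le \, \|\tau_{2,n-1}\|\;\gamma_n\;
 \big\|(1-\rho'_{2,n-1}\Theta_n^-\rho_n\Theta_n^+)^{-1}\big\|\;\|\1_YG\1_Y\|\,.
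\]
Only the last factor depends on the phases in $Y$. Of the first three, only the third depends on the phases in $E_n^+$. Of the first two, only the second depends on the phases in $Y_n$. We average in this order, using Lemma \ref{lm-apriori} three times, and then apply Lemma \ref{lm-trans}. This proves \eqref{eq-green} for $n\ge3$. For $n=2$, the first and third factors are absent. Negative $n$ are treated symmetrically.

Since $\alpha\le\frac12$, the bound \eqref{eq-green} shows that $\sum_ne^{c|n|}\|\1_{Y_n}G\1_Y\|$ has a bounded conditional moment of order $\alpha$. Hence there is a constant $A$ such that
\begin{equation}\label{eq-event}
 \sum_ne^{c|n|}\|\1_{Y_n}G\1_Y\| \, \le \, A
\end{equation}
with conditional probability at least $\frac12$. From now on, $c$ is the constant in \eqref{eq-event}.

\noindent\underline{\em A solution at fixed quasi-energy.}
Let $\cS'$ be the compression of $\cS_R$ to $\cE\setminus\{e_0\}$. If $|z|=1$ and $1-z\cS'$ is invertible, there is a unique $\psi^z$ with
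\[
 \psi^z(e_0)=1\,,\qquad \psi^z=z\cS_R\psi^z\ \text{ on }\cE\setminus\{e_0\}\,.
\]
Let $\cG$ be the set of those $z$ for which, in addition,
\begin{equation}\label{eq-good}
 \|\1_{\Gamma^c}\psi^z\|\le\tfrac1{10}\,,\qquad\|\1_\partial\psi^z\|\le e^{-cR}\,.
\end{equation}
Let $\Omega_\eta$ be the event that each of the $D$ gates containing $x$ has $|u_{xx}|^2\ge1-\eta^2$. It has positive probability by (W), and it is determined by the gates of columns $-1$ and $0$.

Suppose that $\Omega_\eta$ and \eqref{eq-event} hold, and let $\psi=\psi^1$, which exists almost surely. We have $\1_{\Gamma^c}\psi=Gf$ with $f=\1_{\Gamma^c}\cS_R\1_\Gamma\psi$. This $f$ is supported in $Y$, and $\|f\|\le\eta\|\1_\Gamma\psi\|$. Thus
\[
 \|\1_{\Gamma^c}\psi\|\le A\eta\|\1_\Gamma\psi\|\,,\qquad
 \|\1_\partial\psi\|\le A\eta e^{-cR}\|\1_\Gamma\psi\|\,.
\]
Along the loop, $|\psi(x,j+1)|\le|\psi(x,j)|+\eta\|\1_{\Gamma^c}\psi\|$ for $0\le j\le D-2$. It follows that
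\[
 \|\1_\Gamma\psi\| \, \le \, D+D^2A\eta^2\|\1_\Gamma\psi\|\,.
\]
We fix $\eta$ so small that $D^2A\eta^2\le\frac12$ and $2DA\eta\le\frac1{10}$. Then $\|\1_\Gamma\psi\|\le2D$, and \eqref{eq-good} holds for $z=1$. Hence
\[
 \P(1\in\cG) \, \ge \, \tfrac12\P(\Omega_\eta) \, =: \, p_1 \, > \, 0\,.
\]
Since $z\cS_R$ has the same law as $\cS_R$, we have $\P(z\in\cG)\ge p_1$ for every $z$ on the unit circle.

\noindent\underline{\em Spectral averaging.}
We argue as in \cite{siwo}. Let $\mu$ be the spectral measure of $\cS_R$ in the state $\delta_{e_0}$. The operator $\cS'$ does not depend on $\theta_{e_0}$, and neither do the moduli $|\psi^z(e)|$. Hence $\cG$ does not depend on $\theta_{e_0}$.

For $a\ge1$, the moment $\langle\delta_{e_0},\cS_R^a\delta_{e_0}\rangle$ is a polynomial in $e^{i\theta_{e_0}}$ without constant term. The average of $\mu$ over $\theta_{e_0}$ is therefore normalized Lebesgue measure, and
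\[
 \E\,\mu\big(\{\lambda:\lambda^{-1}\in\cG\}\big) \, \ge \, p_1\,.
\]
Consequently, with probability at least $p_1$, the measure $\mu$ has an atom $\lambda$ with $z=\lambda^{-1}\in\cG$. There is then an eigenvector $\psi$ with $\cS_R\psi=\lambda\psi$ and $\psi(e_0)=1$. By uniqueness, $\psi=\psi^z$.

\noindent\underline{\em The return amplitude.}
Suppose that $\dist(x,\Z\setminus I)>k(R+2)$, so that $\cE\subset I\times\Z_D$. Then $\|M_I\psi-\lambda\psi\|\le2\|\1_\partial\psi\|$. As $M_I$ is a contraction,
\[
 \|M_I^{Dt}\psi-\lambda^{Dt}\psi\| \, \le \, 2Dt\,e^{-cR}\,.
\]
The operator $M_I^{Dt}$ preserves each layer. By \eqref{eq-good}, the part of $\psi$ in layer $0$ differs from $\delta_{e_0}$ by at most $\frac1{10}$ in norm. Therefore
\[
 |\langle\delta_{e_0},M_I^{Dt}\delta_{e_0}\rangle| \, \ge \, 1-\tfrac1{10}-2Dt\,e^{-cR} \, \ge \, \tfrac12
\]
if $R=\lceil C\log(16t)\rceil$ with $C$ large. This proves \eqref{eq-return} with $p_0=p_1/4$.
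\end{proof}

\section{Return probabilities for circuits with a fixed gate}\label{sec-fixed}

Without weak links, we cannot force an eigenvector to be concentrated on one site. We use instead the factorization of orbit sums due to Schanz and Smilansky \cite{ss}, which we read as a Markov chain in space.

\begin{theorem}\label{thm-fixed}
Assume {\rm (F)}. There exist $p_0,C_0>0$ such that \eqref{eq-return} holds for all $t\ge1$.
\end{theorem}

\begin{proof}
\noindent\underline{\em The Markov chain.}
The gates now form a line, and the two edges of a site $y$ join neighboring gates in opposite directions. A closed path of $2t$ steps traverses both of them the same number $\omega_y$ of times, and $\sum_y\omega_y=t$. Its phase is $\prod_y\zeta_y^{\omega_y}$, where $\zeta_y=e^{i(\theta_{y,0}+\theta_{y,1})}$.

Consider the paths which arrive at the gate between $y$ and $y+1$ from the left, and stop when they first leave it to the left. Let $f_y$ be the sum of their amplitudes, as a formal power series in $\zeta_{y+1},\zeta_{y+2},\dots$. Decomposing into excursions gives $f_y=\beta(\zeta_{y+1}f_{y+1})$, where
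\[
 \beta(\zeta) \, = \, u_{11}+\frac{u_{12}u_{21}\zeta}{1-u_{22}\zeta}
 \, = \, \det u\;\frac{\overline{u_{22}}-\zeta}{1-u_{22}\zeta}\,.
\]
Let $P(n,n')$ be the squared modulus of the coefficient of $\zeta^{n'}$ in $\beta(\zeta)^n$. Since $|\beta|=1$ on the unit circle, $P$ is a stochastic matrix on $\{0,1,2,\dots\}$. It depends only on $r$, and the state $0$ is absorbing.

Let $\widetilde f_x$ be the analogous series to the left of $x$, which has the same matrix $P$. The closed paths from $(x,0)$ sum to $\sum_n(\zeta_xf_x\widetilde f_x)^n$. By Parseval's identity,
\begin{equation}\label{eq-markov}
 p_I(x,t) \, = \, \sum_\omega\ \prod_{y\ge x}P(\omega_y,\omega_{y+1})\prod_{y\le x}P(\omega_y,\omega_{y-1})\,,
\end{equation}
where $\omega$ runs over the sequences supported in $I$ with $\omega_x\ge1$ and $\sum_y\omega_y=t$.

Under $\P_n$, let $(X_a)$ and $(X_a')$ be independent chains with transition matrix $P$, both started at $n$. With $\Sigma=\sum_{a\ge1}(X_a+X_a')$, we have
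\begin{equation}\label{eq-p}
 p(t) \, := \, p_\Z(x,t) \, = \, \sum_{n\ge1}\P_n(n+\Sigma=t)\,.
\end{equation}

\noindent\underline{\em Absorption.}
On the circle $\zeta=e^{i\phi}$, we have $-i\partial_\phi\beta^n=n\varphi\beta^n$, where
\[
 \varphi \, = \, \frac{1-r^2}{|1-u_{22}\zeta|^2}\,.
\]
This function has mean one, and it is not constant because $r>0$. Let $\xi=X_1/n$, and let $m_a$ be the mean of $\varphi^a$. Parseval's identity gives $\E_n\xi=1$, $\E_n\xi^2=m_2>1$, and
\[
 \E_n\xi^3 \, = \, n^{-3}\int_0^{2\pi}n\varphi\,(n^2\varphi^2-in\varphi')\,\frac{d\phi}{2\pi} \, = \, m_3\,.
\]
We write $(\xi-1)^2=(\sqrt\xi-1)\cdot(\sqrt\xi+1)(\xi-1)$. The square of the second factor is at most $2(\xi^3+1)$. The Cauchy--Schwarz inequality therefore yields
\[
 (m_2-1)^2 \, \le \, 4\,(1-\E_n\sqrt\xi\,)(1+m_3)\,.
\]
Hence there is $\lambda\in(0,1)$, independent of $n$, with $\E_n\sqrt{X_1}\le\lambda\sqrt n$. By iteration, $\E_n\sqrt{X_a}\le\lambda^a\sqrt n$. If $R=\dist(x,\Z\setminus I)$, then \eqref{eq-markov} gives
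\begin{equation}\label{eq-finite}
 p_I(x,t) \, \ge \, p(t)-2\sum_{n\le t}\P_n(X_R\ge1) \, \ge \, p(t)-2t^{3/2}\lambda^R\,.
\end{equation}
It remains to prove that $\inf_tp(t)>0$.

\noindent\underline{\em A bound on time averages.}
By subadditivity of the square root, $\E_n\sqrt\Sigma\le2\sqrt n/(1-\lambda)$. Thus $\P_n(\Sigma\le An)\ge\frac12$ for $A=16(1-\lambda)^{-2}$, and \eqref{eq-p} implies
\begin{equation}\label{eq-cesaro}
 \sum_{t=1}^Tp(t) \, \ge \, \frac12\Big\lfloor\frac T{1+A}\Big\rfloor\,.
\end{equation}
By the spectral theorem for $\cS^2$, we have $p(t)=\int\zeta^td\mu(\zeta)$ for a probability measure $\mu$ on the circle. As in Wiener's theorem,
\[
 \Big|\frac1T\sum_{t=t_0+1}^{t_0+T}p(t)-\mu(\{1\})\Big| \, \le \,
 \int_{\zeta\ne1}\Big|\frac1T\sum_{t=1}^T\zeta^t\Big|\,d\mu \, \longrightarrow \, 0
\]
as $T\to\infty$, uniformly in $t_0\ge0$. By \eqref{eq-cesaro}, $\mu(\{1\})>0$. Hence there is $T_0$ such that any $T_0$ consecutive times contain one with $p(t)\ge\mu(\{1\})/2$.

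\noindent\underline{\em A bound at every time.}
A sequence $\omega$ of nonzero weight in \eqref{eq-markov} is supported on an interval. Append an entry $1$ at the right end of this interval. This map is injective and raises $t$ by one. If the last nonzero entry was $n$, the weight is multiplied by
\[
 \frac{P(n,1)P(1,0)}{P(n,0)} \, = \, \frac{n^2r^{2n-2}(1-r^2)^2\,r^2}{r^{2n}} \, \ge \, (1-r^2)^2\,.
\]
Therefore $p(t+1)\ge(1-r^2)^2p(t)$. Since $p(1)=r^4$, we conclude that for all $t\ge1$,
\[
 p(t) \, \ge \, (1-r^2)^{2T_0}\min\big\{r^4,\ \mu(\{1\})/2\big\} \, =: \, 2p_0\,.
\]
In view of \eqref{eq-finite}, this proves \eqref{eq-return}.
\end{proof}

\section{Lower bounds on the Thouless time}

We now combine the preceding results. Assume (W) or (F). By Theorems \ref{thm-weak} and \ref{thm-fixed}, there is $C_1\ge1$ with the following property. If $\ell\ge C_1\log(16t)$, then at least half of the $k\ell$ sites of a cell satisfy \eqref{eq-return}. Since $k\ge2$, Theorem \ref{thm-prod} gives
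\begin{equation}\label{eq-master}
 K_{L,\,skm+n}(t) \, \ge \, w(t)^{2D}(p_0\ell)^n
\end{equation}
whenever $\ell\ge C_1\log(16t)$ and $m+1+n(\ell+1)\le L/k$. If $m=0$, there are no straddling gates in the proof of Theorem \ref{thm-prod}, and the factor $w(t)^{2D}$ can be omitted.

\begin{proof}[Proof of Theorem \ref{thm-dilute}]
We take $m=0$, $n=N$ and $\ell=\lfloor L/(2kN)\rfloor$. If $N\le cL/\log(16t)$ with $c$ small, the conditions of \eqref{eq-master} hold, and $\ell\ge L/(4kN)$. The claim follows if also $c\le p_0/(4k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
The bound \eqref{eq-full} follows from Theorem \ref{thm-dilute} with $N=\lfloor cL/\log(16t)\rfloor$, because $K_L\ge K_{L,N}$.

For \eqref{eq-rate}, let $\ell=\lceil C_2\log(16t)\rceil$ with $C_2=\max\{C_1,1/p_0\}$. Then $p_0\ell\ge\log(16t)$. We put
\[
 n_0 \, := \, \frac N{2sk(\ell+1)}\,.
\]
If $N\ge C\log(16t)$ with $C$ large, then $n_0\ge2sk$. We can therefore choose an integer $n\in[n_0/2,n_0]$ with $n\equiv N$ modulo $sk$. Let $m=(N-n)/(sk)$. Since $N\le sL/2$, we have
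\[
 m\le\frac L{2k}\,,\qquad 1\le n(\ell+1)\le\frac L{4k}\,.
\]
Thus \eqref{eq-master} applies, and gives $K_{L,N}(t)\ge w(t)^{2D}(\log(16t))^n$. As $n\ge cN/\log(16t)$, this is \eqref{eq-rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-haar}]
The map $|a\rangle\mapsto|s-a\rangle$ preserves the law of the Haar circuit, so we may assume that $N\le sL/2$. Let $\Lambda=\sqrt{L\log L}$, and fix $\epsilon>0$. For large $L$ and $t\le e^{\epsilon\Lambda}$, we have $\log(16t)\le2\epsilon\Lambda$, and \eqref{eq-rate} is applicable. The function $y^{-1}\log y$ decreases for $y\ge e$, and $2\epsilon\Lambda\ge\sqrt L$ for large $L$. Hence
\[
 Lh(t) \, \ge \, \frac{L\log(2\epsilon\Lambda)}{2\epsilon\Lambda} \, \ge \, \frac\Lambda{4\epsilon}\,.
\]
By \eqref{eq-wall}, $w(t)^{2D}\ge(16t)^{-\gamma}$ with $\gamma=2D(s+1)^k$. Therefore
\[
 \log\frac{K_{L,N}(t)}t \, \ge \, \Big(\frac{c\varrho}{4\epsilon}-2\epsilon(\gamma+1)\Big)\Lambda\,.
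\]
For $\epsilon$ small enough, the bracket is at least one, which proves \eqref{eq-haar}. The statement on $K_L(t)$ follows in the same way from \eqref{eq-full}.
\end{proof}

\end{document}
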